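\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Dissipative preparation of AKLT states in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite-range, time-independent jump operators that prepare AKLT states, and we prove that the preparation times scale optimally with system size. For the spin-1 chain the jumps conserve the magnetization. They reach the target in a time linear in the length, where the earlier conserving protocol was found to need a quadratic time, and their slowest decay rate stays finite as the chain grows. Without the conservation law, we prepare the AKLT state of the honeycomb lattice, or of any lattice with coordination number at most three, in logarithmic time. Neither protocol uses ancillas or feedback.
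\end{abstract}
\maketitle

\section{Introduction}

A suitably designed environment can pump a many-body system into a pure dark state, and then repair damage to it \cite{kraus,vwc}. The usefulness of this idea depends on how the pumping time grows with the number of sites, $N$.

Sharma and Mueller \cite{sm} studied this question for the spin-1 Affleck-Kennedy-Lieb-Tasaki (AKLT) chain \cite{aklt}, built from two-component bosons in a tilted lattice. Their nearest-neighbor jumps conserve the total magnetization, $S^z$. Simulations of up to nine sites gave a slowest decay rate proportional to $(N-1)^{-2}$, which they attributed to diffusing domain walls. The same quadratic time has since been found in number-conserving protocols for a topological insulator \cite{pokart}.

Faster protocols give up the conservation law. Roy {\em et al.} \cite{roy} observed a size-independent rate numerically, and Zhou {\em et al.} \cite{zhou} reached a time of order $\log^2N$ with feedback. The strongest rigorous result we know of is due to Baruah {\em et al.} \cite{baruah}, who prepare any injective matrix product state in time $O(\log N)$ by blocking sites.

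In higher dimensions their bound requires injective tensors that are close to isometries, and they leave non-injective tensors for future work. The bound therefore does not cover the spin-3/2 honeycomb AKLT state, a universal resource for measurement-based computation \cite{mbqc}. For that state there are numerical studies of adiabatic preparation \cite{wei}, and measurement schemes that produce randomly modified versions \cite{guo}.

Here we remove both restrictions, one at a time. First, we keep the Hilbert space and conservation law of Ref.~\cite{sm} and prepare the chain in time $O(N)$, from any state with $S^z=0$. No local conserving dynamics has a better worst-case scaling. Second, we drop the conservation law and prepare the honeycomb state in time $O(\log N)$, from any state at all. This too is optimal. Both protocols start from a classical process that relaxes to a product state, and convert it into finite-range jumps for which the AKLT state is exactly dark.

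Section~\ref{model} defines the system and performs this conversion. Section~\ref{proposals} presents the protocols and bounds their times from above and below. The appendices prove the two static properties on which the conversion rests.

\section{Model}\label{model}

\subsection{System and Effective Model}

The $N$ sites form a connected simple graph with at most three bonds per site. We write $X_r$ for the set of sites within distance $r$ of a set $X$, and assume that $|\{x\}_r|\le C_0(1+r)^\nu$ for every site $x$. Examples include the chain, the honeycomb lattice, and trivalent lattices in three dimensions. Constants $C$ and $c$ may change from line to line, but never depend on $N$.

Site $x$ holds $z_x\le3$ two-component bosons, which form a spin $z_x/2$. One atom is assigned to each bond at $x$. Any remaining atoms are edge modes, each fixed to be $\uparrow$ or $\downarrow$.

Following Refs.~\cite{aah,klt}, we write states as polynomials that are homogeneous of degree $z_x$ in the spinor $(u_x,v_x)$, where $u$ stands for $\uparrow$ and $v$ for $\downarrow$. Inner products are uniform averages over unit spinors. The Bloch vector of the spinor is $\Om_x$, with $\Omega^z_x=|u_x|^2-|v_x|^2$. We orient each bond, $e=x\to y$, and define
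\begin{equation}
b_e=\sqrt2\,(u_xv_y-v_xu_y),\quad |b_e|^2=1-\Om_x\!\cdot\Om_y .
\end{equation}
The AKLT state and a reference product state are
\begin{equation}
\ket\psi\propto\prod_e b_e\prod_xp_x,\qquad
\ket\circ\propto\prod_{x\to y}u_xv_y\prod_xp_x ,
\end{equation}
where the monomial $p_x$ describes the edge modes at $x$.

For the open spin-1 chain we orient the bonds to the right and take $p_1=v_1$ and $p_N=u_N$. Then $\ket\circ=\ket{00\cdots0}$, and $\ket\psi$ is one of the two $S^z=0$ AKLT states of Ref.~\cite{sm}.

The dynamics is purely dissipative,
\begin{equation}
\frac{d\rho}{dt}=\cL(\rho)=\sum_\alpha L_\alpha\rho L_\alpha^\dagger-\tfrac12\{L_\alpha^\dagger L_\alpha,\rho\},
\end{equation}
with time measured in units of the inverse local decay rate. The fidelity is $\cF(t)=\bra\psi\rho(t)\ket\psi$. A Hermitian operator $W$ evolves under
\begin{equation}\label{heis}
\cL^\dagger(W)={\rm Re}\sum_\alpha L_\alpha^\dagger[W,L_\alpha],
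\end{equation}
where ${\rm Re}\,A=(A+A^\dagger)/2$. If $\cL^\dagger(W)\le-\gamma W$, then $\langle W\rangle_t\le e^{-\gamma t}\langle W\rangle_0$.

\subsection{Static Properties}

Let $P_\Lambda$ project onto the polynomials that are divisible by all factors $b_e$ and $p_x$ contained in the region $\Lambda$. This projector acts only on $\Lambda$, commutes with $S^z$, and fixes $\ket\psi$. Throughout, $q=24/25$.

The first property is that these local ground states look alike away from the boundary. Appendix~\ref{classical} shows that, for Hermitian $A$ acting on $X$,
\begin{equation}\label{ltqo}
\big\|P_{X_r}\big(A-\langle A\rangle_\psi\big)P_{X_r}\big\|\le C|X|\,\|A\|\,q^r .
\end{equation}
For the hexagonal lattice, bounds of this type were obtained by cluster expansions in Refs.~\cite{klt,jny}.

The second property is that $\ket\psi=U\ket\circ$ for a quasi-local unitary $U$. Appendix~\ref{path} generates $U$ in a bounded time from a time-dependent Hamiltonian $\sum_ZK_Z$. Every term commutes with $S^z$, and
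\begin{equation}\label{decay}
\sum_{Z\ni x,y}\|K_Z\|\le Ce^{-c\,d(x,y)},
\end{equation}
where $d$ is the graph distance.

Let $U_\Lambda$ be generated by the terms contained in $\Lambda$. Under condition (\ref{decay}), the Lieb-Robinson bound \cite{nsy} provides a constant $\kappa_0>0$ such that, for any $A$ acting on $X$,
\begin{equation}\label{lr}
\|UAU^\dagger-U_{X_r}AU_{X_r}^\dagger\|\le C|X|\,\|A\|\,e^{-\kappa_0r}.
\end{equation}
The same holds with every unitary replaced by its inverse.

\subsection{Jump Operators}\label{jumps}

Suppose that $\sigma$ acts on $X$, with $\|\sigma\|\le1$ and $\sigma\ket\circ=0$. Then $U\sigma U^\dagger$ annihilates $\ket\psi$, but it has infinite range. We instead use
\begin{equation}\label{L}
L=\tilde\sigma\,(1-P_{X_{2R}}),\qquad \tilde\sigma=U_{X_R}\sigma U_{X_R}^\dagger .
\end{equation}
This operator acts only on $X_{2R}$, and $L\ket\psi=0$ exactly.

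The truncation causes an error, but the error acts only where a defect is already present. To state this, let $Q_Z$ project onto the states that are orthogonal to $\ket\circ$ on the sites $Z$. The decomposition below is modeled on those used in proofs of gap stability \cite{stab}.

\medskip\noindent{\bf Lemma 1.} {\em There is a constant $0<\kappa<1$, depending only on $C_0$ and $\nu$, with the following property. For any $\delta>0$ and any $\ell$, there is an $R$, independent of $N$, such that whenever $|X|\le\ell$,
\begin{equation}\label{dress}
U^\dagger LU=\sigma+\sum_{r\ge0}E_r,\qquad \|E_r\|\le\delta e^{-\kappa r}.
\end{equation}
Here $E_r$ acts on $X_r$ and $E_r=E_rQ_{X_r}$. If $\sigma$ commutes with $S^z$, so do $L$ and every $E_r$.}

\medskip\noindent{\em Proof.} Since $U\sigma U^\dagger\ket\psi=0$, Eq.~(\ref{lr}) gives $\|\tilde\sigma\ket\psi\|\le Ce^{-\kappa_0R}$. Applying Eq.~(\ref{ltqo}) to $\tilde\sigma^\dagger\tilde\sigma$,
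\begin{equation}
\|\tilde\sigma P_{X_{2R}}\|^2\le Ce^{-2\kappa_0R}+C|X_R|\,q^R .
\end{equation}
Hence $E=U^\dagger LU-\sigma$ obeys $\|E\|\le Ce^{-5\kappa R}$, where $5\kappa=\min\{\kappa_0,\frac13\ln(1/q)\}$ and $C$ depends on $\ell$. Also, $E\ket\circ=0$.

Let $\mathbb E_r(A)$ be the operator on $X_r$ obtained by taking the expectation of $A$ in $\ket\circ$ on all other sites. This map does not increase norms, and it fixes operators acting on $X_r$. It preserves the property of annihilating $\ket\circ$. It also preserves commutation with $S^z$, because $\ket\circ$ is a product of $S^z_x$ eigenstates.

Set $E_0=\mathbb E_0(E)$ and $E_r=\mathbb E_r(E)-\mathbb E_{r-1}(E)$. These sum to $E$, and only the norm bound remains to be checked. For $r\le4R$,
\begin{equation}
e^{\kappa r}\|E_r\|\le2e^{4\kappa R}\|E\|\le Ce^{-\kappa R}.
\end{equation}
For $r>4R$, Eq.~(\ref{lr}) approximates $E$ by an operator on $X_{r-1}$, which both maps fix. Therefore
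\begin{equation}
e^{\kappa r}\|E_r\|\le C|X_{2R}|\,e^{\kappa r-\kappa_0(r-2R)}\le CR^\nu e^{-\kappa_0R}.
\end{equation}
Both bounds vanish as $R\to\infty$. \hfill$\square$

\subsection{Limitations of the Model}

Each jump is computed from a neighborhood of fixed size, so its design does not become harder as $N$ grows. We have not evaluated that size, however, and the proof requires far more than the two sites used in Ref.~\cite{sm}. Our results concern the effective spin model. We do not give a laser scheme that realizes Eq.~(\ref{L}).

\section{Proposals}\label{proposals}

Section~\ref{elevator} introduces a classical process that removes magnetic defects by directed transport. Section~\ref{chain} turns it into a conserving protocol for the AKLT chain. Section~\ref{honey} treats higher dimensions.

\subsection{Spin Elevator}\label{elevator}

Consider the spin-1 chain in the sector $S^z=0$, and regard the states $\ket\pm$ as charges. We push both signs to the right, letting opposite charges annihilate. Biased motion of defects has been used to stabilize string order in Ref.~\cite{chirame}. Here the analysis must also cope with jams of like charges, and with the errors in Eq.~(\ref{dress}).

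Define the heights $h_j=\sum_{i\le j}S_i^z$, so that $h_0=h_N=0$. For each integer $k$ with $-\ell<k<N$, take the window of sites $m<j\le n$, where $m=\max(k,0)$ and $n=\min(k+\ell,N)$.

A configuration $s$ of the window has net charge $\Delta=h_n-h_m$. Let $f(s)$ be the configuration with ${\rm sgn}\,\Delta$ on the last $|\Delta|$ sites and $0$ elsewhere. The jumps
\begin{equation}\label{sig}
\sigma_{k,s}=\ket{f(s)}\bra s,\qquad s\ne0\cdots0,
\end{equation}
conserve $S^z$ and annihilate $\ket\circ$. Their generator, $\cL_0$, updates each window at unit rate.

We measure progress with an exponential function of the heights, as is familiar from the asymmetric exclusion process \cite{asep}. Let $\lambda=\kappa/7$ and
\begin{equation}
W=\sum_{j=0}^NW_j,\qquad
W_j=\begin{cases}e^{2\lambda|h_j|-\lambda j},&h_j\ne0,\\0,&h_j=0.\end{cases}
\end{equation}
Only $\ket\circ$ has all heights zero, and $|h_j|\le j$. Thus
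\begin{equation}\label{Wrange}
e^{-\lambda N}\big(1-\ket\circ\bra\circ\big)\le W\le Ne^{\lambda N}.
\end{equation}

An update changes only the heights with $m<j<n$. The new height $h_j'$ lies between $h_m$ and $h_n$, and it equals either $h_m$ or $h_n-(n-j)\,{\rm sgn}\,\Delta$. It follows that
\begin{equation}
|h_j'|\le\max\{|h_m|,\ |h_n|-(n-j)\}.
\end{equation}
To see this, take $\Delta>0$ without loss of generality. If $h_j'\le0$, then $|h_j'|\le|h_m|$. If $h'_j>0$, then either $h_j'=h_m$ or $h_j'=|h_n|-(n-j)$. Consequently,
\begin{equation}
W_j'\le e^{-\lambda(j-m)}W_m+e^{-\lambda(n-j)}W_n .
\end{equation}
Summing over the window gives $\sum_jW_j'\le(W_m+W_n)/\lambda$.

Each index $0<j<N$ is strictly inside $\ell-1$ windows. It is the left endpoint of at most one window, and the right endpoint of at most one. We fix an integer $\ell\ge3+2/\lambda$ and obtain
\begin{equation}\label{classicaldrift}
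\cL_0^\dagger(W)\le-(\ell-1-2/\lambda)\,W\le-2W .
\end{equation}

\subsection{AKLT Chain}\label{chain}

We now insert the operators (\ref{sig}) into Eq.~(\ref{L}). The resulting jumps have a total rate of at most one per window, since $\sum_s\sigma_{k,s}^\dagger\sigma_{k,s}\le1$.

\medskip\noindent{\bf Result 1.} {\em For a sufficiently large $R$, independent of $N$, these jumps conserve $S^z$, and every initial state with $S^z=0$ obeys
\begin{equation}\label{res1}
1-\cF(t)\le Ne^{N-t}.
\end{equation}
In this sector $\ket\psi$ is the only steady state, and every nonzero eigenvalue of $\cL$ has real part at most $-1/2$.}

\medskip
An infidelity $\epsilon$ is therefore reached by the time $N+\ln(N/\epsilon)$. The slowest decay rate, which is the quantity found to scale as $(N-1)^{-2}$ in Ref.~\cite{sm}, is now bounded below by a constant. As in other directed systems \cite{haga}, the preparation time is set by transport across the chain rather than by that rate.

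\subsubsection{Preparation Time}

We work in the frame rotated by $U^\dagger$, where the target is $\ket\circ$ and the jumps take the form (\ref{dress}). We take $\delta\le1$.

Substituting into Eq.~(\ref{heis}) gives a sum of terms ${\rm Re}\,A^\dagger[W,B]$, in which $A$ and $B$ are pieces $\sigma,E_0,E_1,\dots$ of the same jump. The terms with $A=B=\sigma$ add up to $\cL_0^\dagger(W)$. We show that the rest are a small multiple of $W$.

Assign radius $0$ to $\sigma$ and radius $r$ to $E_r$. Consider one term, and let $r$ be the larger of its two radii. Both pieces act within the window enlarged by $r$. This is an interval $I=\{m'+1,\dots,n'\}$ with at most $l_r=\ell+2r$ sites.

Both pieces conserve the charge in $I$, so they commute with $h_j$ for $j\le m'$ and for $j\ge n'$. Hence
\begin{equation}
[W,B]=[W_I,B],\qquad W_I=\sum_{m'<j<n'}W_j .
\end{equation}
On an eigenspace of $h_{m'}$, we have $0\le W_I\le l_re^{2\lambda l_r}w$, where $w=e^{2\lambda|h_{m'}|-\lambda m'}$. For any positive operator $T$, $\|[T,B]\|\le\|T\|\,\|B\|$.

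Furthermore, $A=AQ_I$ and $B=BQ_I$, and $Q_I$ commutes with $W_I$. The term is therefore unchanged when multiplied by $Q_I$ on either side, and
\begin{equation}
{\rm Re}\,A^\dagger[W,B]\le\|A\|\,\|B\|\,l_re^{2\lambda l_r}\,wQ_I .
\end{equation}

Next we bound the diagonal operator $wQ_I$. If $h_{m'}\ne0$, then $w=W_{m'}$. If $h_{m'}=0$ and $I$ contains a charge, then $h_j\ne0$ for some $j\in I$, and $w\le e^{\lambda l_r}W_j$. In either case
\begin{equation}
wQ_I\le e^{\lambda l_r}\sum_{j=m'}^{n'}W_j .
\end{equation}

It remains to count terms. For a given jump and a given $r$, the products $\|A\|\,\|B\|$ other than the one with $A=B=\sigma$ add up to at most $C\delta e^{-\kappa r}$. Each window has fewer than $3^\ell$ jumps. Each index $j$ satisfies $m'\le j\le n'$ for at most $l_r+1$ windows. Thus
\begin{equation}
\cL^\dagger(W)-\cL_0^\dagger(W)\le C\delta\,3^\ell\sum_{r\ge0}(l_r+1)^2e^{3\lambda l_r-\kappa r}\,W .
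\end{equation}
The series converges because $6\lambda<\kappa$. Since $\kappa$, $\lambda$ and $\ell$ are already fixed, we can choose $\delta$ so that the right side is at most $W$. Lemma~1 then supplies $R$.

Together with Eq.~(\ref{classicaldrift}), this gives $\cL^\dagger(W)\le-W$. By Eq.~(\ref{Wrange}), $1-\cF(t)\le Ne^{2\lambda N-t}$, and Eq.~(\ref{res1}) follows because $2\lambda<1$.

Finally, the trace distance to $\ket\psi$ is at most $\sqrt{1-\cF}$. Density matrices span the operators on the sector, so every nonstationary mode decays at least as fast as $e^{-t/2}$. This proves Result~1.

\subsubsection{Lower Bound}

Consider any generator, possibly time dependent, whose Hamiltonian terms and jumps commute with $S^z$ and have bounded range and bounded strength per site. Let $m=\lfloor N/2\rfloor$. Start with $\ket+$ on the first $m$ sites, $\ket-$ on the last $m$, and $\ket0$ on any remaining site.

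The operator $m-h_m$ is nonnegative, and initially zero. Only terms that straddle the cut can change it, so $\langle m-h_m\rangle_t\le Ct$. In the target state, $h_m$ is $0$ or $-1$. Markov's inequality then gives
\begin{equation}
\cF(t)\le{\rm Prob}(h_m\le0)\le Ct/m .
\end{equation}
Every such protocol needs a time of order $N$ in the worst case, so Result~1 has the optimal scaling.

\subsection{AKLT States in Higher Dimensions}\label{honey}

We return to a general lattice from Sec.~\ref{model}, and no longer conserve $S^z$. The classical process is now optical pumping of each site into its reference state,
\begin{equation}\label{pump}
\sigma_{x,i}=\ket\circ\bra i_x,\qquad i=1,\dots,z_x ,
\end{equation}
where the $\ket i_x$ complete an orthonormal basis of the site.

\medskip\noindent{\bf Result 2.} {\em For a sufficiently large $R$, independent of $N$, the jumps (\ref{L}) built from Eq.~(\ref{pump}) drive every initial state to the AKLT state, with
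\begin{equation}\label{res2}
1-\cF(t)\le Ne^{-t/2}.
\end{equation}}

\subsubsection{Preparation Time}

Baruah {\em et al.} \cite{baruah} control their dynamics by following the energy. We instead follow the number of defects in the rotated frame, $\cN=\sum_xQ_{\{x\}}$. With $\alpha=(x,i)$, we have $[\cN,\sigma_\alpha]=-\sigma_\alpha$ and $\sum_\alpha\sigma_\alpha^\dagger\sigma_\alpha=\cN$.

Let $V_r=C_0(1+r)^\nu$. Then $\sum_xQ_{\{x\}_r}\le V_r\,\cN$, and Lemma~1 gives, for any state $\phi$,
\begin{equation}\label{rel}
\sum_\alpha\|E_{\alpha,r}\phi\|^2\le3\delta^2e^{-2\kappa r}V_r\langle\cN\rangle_\phi .
\end{equation}
The commutator $[\cN,E_{\alpha,r}]$ has the same support and also annihilates $\ket\circ$. Its norm is at most $V_r\|E_{\alpha,r}\|$, so it obeys Eq.~(\ref{rel}) with $V_r^3$ in place of $V_r$.

Write $E_\alpha=\sum_rE_{\alpha,r}$. By the triangle inequality, both $\sum_\alpha\|E_\alpha\phi\|^2$ and $\sum_\alpha\|[\cN,E_\alpha]\phi\|^2$ are at most $\theta^2\langle\cN\rangle_\phi$, where
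\begin{equation}
\theta=\sqrt3\,\delta\sum_{r\ge0}e^{-\kappa r}V_r^{3/2}.
\end{equation}
Equation~(\ref{heis}) and the Cauchy-Schwarz inequality give
\begin{align}
\cL^\dagger(\cN)&={\rm Re}\sum_\alpha(\sigma_\alpha+E_\alpha)^\dagger\big(-\sigma_\alpha+[\cN,E_\alpha]\big)\nonumber\\
&\le-(1-2\theta-\theta^2)\,\cN .
\end{align}
Choosing $\delta$ so that $\theta\le1/5$ yields $\cL^\dagger(\cN)\le-\cN/2$. Since $1-\ket\circ\bra\circ\le\cN\le N$, this proves Result~2.

\subsubsection{Self-Healing}

In the laboratory frame the defect number is $\tilde\cN=\sum_yUQ_{\{y\}}U^\dagger$. By Eq.~(\ref{lr}), each term is exponentially localized around $y$.

Suppose an arbitrary channel acts on a region $X$ of the prepared state. The term at $y$ acquires an expectation value of at most $Ce^{-\kappa_0d(y,X)}$, so $\langle\tilde\cN\rangle\le C|X|$. The infidelity then falls as $C|X|e^{-t/2}$. The repair time depends on the size of the damage, but not on $N$.

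Suppose instead that every site is subject to continuous finite-range noise, with a generator of strength $\eta$. The same localization bounds the extra contribution to $d\langle\tilde\cN\rangle/dt$ by $C\eta N$. The defect density is therefore at most $e^{-t/2}+C\eta$.

\subsubsection{Lower Bound}

Take a bipartite lattice without edge modes, such as the periodic honeycomb lattice. We show that no dynamics of bounded range and strength prepares $\ket\psi$ from a product state faster than $c\ln N$. Malz {\em et al.} \cite{malz} proved an analogous bound for circuits that prepare matrix product states.

We first bound the correlations of the target from below. For sites at distance $r\ge1$,
\begin{equation}\label{corr}
(-1)^r\langle S_x^zS_y^z\rangle_\psi\ge\beta\equiv24^{-r-1}.
\end{equation}
In the polynomial representation, $S_x^z$ may be replaced by $(z_x/2+1)\Omega_x^z$ in the average over $|\psi|^2$ \cite{aah}. Reversing one sublattice produces the sign $(-1)^r$ and turns the weight into $\prod(1+\Om\cdot\Om')$. In its Cartesian expansion, every monomial has a nonnegative integral.

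Choose a shortest path from $x$ to $y$. Keep only the terms with $\Omega^z\Omega'^z$ on each bond of the path and $1$ on the other bonds touching it. They contribute $3^{-r-1}Z'$, where $Z'$ is the partition function with all these bonds deleted. The full partition function is at most $2^{3(r+1)}Z'$, which proves Eq.~(\ref{corr}).

Next we bound the correlations that the dynamics can create. By the Lieb-Robinson bound for finite-range open systems \cite{openlr}, there is a constant $v_0$ with the following property. In an evolved product state, bounded observables on at most two sites each, separated by a distance $d$, have connected correlation at most $Ce^{v_0t-5d}$.

Set $r=\lfloor\frac1{10}\ln N\rfloor$ and suppose $t\le r/v_0$. Choose a maximal set of sites $x_k$ separated by more than $\ln^2N$. Their number is $N'\ge cN/(\ln N)^{2\nu}$. For large $N$, each has a partner $y_k$ at distance $r$. Define
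\begin{equation}
Y=\frac{(-1)^r}{N'}\sum_k\big(S^z_{x_k}-\langle S^z_{x_k}\rangle_t\big)S^z_{y_k}.
\end{equation}
In the target, $\langle S^z_{y_k}\rangle_\psi=0$ by rotational symmetry, so $\langle Y\rangle_\psi\ge\beta$. In the evolved state, $|\langle Y\rangle_t|\le Ce^{-4r}=o(\beta)$.

In both states the variance of $Y$ is at most $C/N'+Ce^{-c\ln^2N}$. For the target this follows from Eq.~(\ref{ltqo}), since $P_{X_r}$ fixes $\ket\psi$ and commutes with operators outside $X_r$. The variance is $o(\beta^2)$, because $\beta^{-2}\le CN^{0.64}$.

By Chebyshev's inequality, measuring $Y$ distinguishes the two states with probability tending to one. Hence $\cF(t)\to0$, and Result~2 has the optimal scaling on these lattices.

\section{Summary and Outlook}

Conserving the magnetization does not force AKLT preparation to be diffusive. The optimal worst-case time for the chain is of order $N$, and time-independent jumps of finite range attain it. Without the conservation law, the optimal time on the honeycomb lattice is of order $\log N$.

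The main practical problem is to shorten the jumps. It would be valuable to know whether a left-right asymmetric version of the two-site process of Ref.~\cite{sm} already achieves linear time, since a tilted lattice provides a natural direction. Our arguments also leave open the optimal conserving time in two dimensions, and lattices with four or more bonds per site.

\appendix

\section{Local Indistinguishability}\label{classical}

Consider classical unit vectors on a simple graph with at most three bonds per vertex, with weight
\begin{equation}
\prod_{e=xy}(1-t_e\,\Om_x\!\cdot\Om_y),\qquad0\le t_e\le1 .
\end{equation}
Some vertices are pinned, and the others are free. Factors joining two pinned vertices are omitted. An edge mode contributes $|u_x|^2$ or $|v_x|^2$, which is proportional to a bond joining $x$ to an extra vertex pinned along $\mp\hat z$.

Call a free vertex {\em light} if at most two of its bonds have $t_e\ne0$. A {\em probe} is either a fixed unit vector or the spin of a light vertex. Let $\mu$ and $\mu'$ be the averages in two models that differ only in the values pinned on a set $D$. We compare them by a vertex-removal recursion, in the spirit of Ref.~\cite{weitz}.

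\medskip\noindent{\bf Lemma 2.} {\em Let $x$ be light, and let $\mathbf n$ be a probe other than $\Om_x$. Put $g=\mu(\Om_x\cdot\mathbf n)$ and $g'=\mu'(\Om_x\cdot\mathbf n)$. Then $|g|,|g'|\le1/2$. If $x$, and the vertex of $\mathbf n$ if it has one, are at distance greater than $r$ from $D$, then $|g-g'|\le q^r$.}

\medskip\noindent{\em Proof.} Let $\mathbf m_i=t_i\Om_{y_i}$, $i=1,2$, be the fields from the coupled neighbors of $x$, with $\mathbf m_i=0$ if a neighbor is absent. Given all other spins, $\Om_x$ has partition function $1+\mathbf m_1\cdot\mathbf m_2/3$ and mean
\begin{equation}
\mathbf w=-\frac{\mathbf m_1+\mathbf m_2}{3+\mathbf m_1\cdot\mathbf m_2}.
\end{equation}
With $p=\mathbf m_1\cdot\mathbf m_2$, we have $|\mathbf w|^2\le(2+2p)/(3+p)^2\le1/4$. This proves the first claim, and the second claim for $r=0$.

For $r\ge1$ we use induction. Let $\bar\mu$ be the model with the couplings at $x$ switched off. The $y_i$ are distinct and lie at distance greater than $r-1$ from $D$. Each is either pinned to a common value in both models, or light in $\bar\mu$. Integrating out $\Om_x$,
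\begin{equation}
g=-\frac{a_1+a_2}{3+a_0},
\end{equation}
where $a_i=\bar\mu(\mathbf m_i\cdot\mathbf n)$ and $a_0=\bar\mu(\mathbf m_1\cdot\mathbf m_2)$.

Each of $a_0,a_1,a_2$ is of one of two kinds. It may involve two fixed vectors, or the same spin twice, and then it is equal in the two models. Otherwise the induction hypothesis applies. It then has modulus at most $1/2$, and differs between the models by at most $q^{r-1}$.

If both $\mathbf m_i$ are fixed, then $g=\bar\mu(\mathbf w\cdot\mathbf n)$ with $\mathbf w$ fixed, so $|g-g'|\le q^{r-1}/2$. In all other cases $3+a_0\ge5/2$, and
\begin{equation}
g-g'=-\frac{(a_1-a_1')+(a_2-a_2')+g'(a_0-a_0')}{3+a_0}.
\end{equation}
If $a_1$ or $a_2$ is of the first kind, the modulus is at most $\frac25(1+\frac12)q^{r-1}$. If neither is, then $|g'|\le2/5$, and the modulus is at most $\frac25(2+\frac25)q^{r-1}=q^r$. \hfill$\square$

\medskip
We next extend this to any function $\varphi$ of the spins in a set $Y$ of free vertices, at distance greater than $r+1$ from $D$. Pin $Y$ to a configuration $\omega$. Switch off the at most $3|Y|$ bonds from $Y$ to the remaining free vertices, and then restore them one at a time.

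Restoring a bond from $y\in Y$ to $y'$ multiplies the partition function by $1-t_e\langle\omega_y\cdot\Om_{y'}\rangle$. The average is taken in a model in which $y'$ is light. By Lemma~2 this factor is at least $1/2$, and its logarithm differs between the two models by at most $2q^r$.

All other $\omega$-dependent factors are common to both models. After normalization, the two marginal densities of $\omega$ therefore agree within a factor $e^{\pm12|Y|q^r}$. This gives
\begin{equation}\label{tv}
|\mu(\varphi)-\mu'(\varphi)|\le24|Y|\,q^r\sup|\varphi| .
\end{equation}

To derive Eq.~(\ref{ltqo}) we use the reduction of Ref.~\cite{klt}, and may assume $r\ge3$. A state $\phi$ in the range of $P_{X_r}$ is the product of the factors of $\psi$ inside $X_r$ and a polynomial that does not depend on $X_{r-1}$. Conditioned on the spins outside $X_{r-1}$, the weight $|\phi|^2$ is thus a pinned classical model with all $t_e=1$.

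Let $\chi$ be the product of the factors of $\psi$ that involve $X$. Define $\varphi=\bra\chi A\ket\chi_X/\langle\chi|\chi\rangle_X$, integrating only over the spinors in $X$. This function depends only on the spins in $X_1\setminus X$, and $|\varphi|\le\|A\|$. Moreover, $\bra\phi A\ket\phi=\int\varphi\,|\phi|^2$.

By Eq.~(\ref{tv}), the expectation values of $A$ in all normalized states $\phi$ lie within $C|X|\,\|A\|\,q^r$ of one another. One of these states is $\psi$, which proves Eq.~(\ref{ltqo}).

\section{Construction of $U$}\label{path}

Deforming a product state into a tensor network state is the basis of adiabatic preparation \cite{ge,wei}, and a gapped path has a quasi-local generator \cite{hw}. Here we choose a path on which Lemma~2 supplies the generator directly, with no assumption about a gap.

By Vizing's theorem, the bonds split into at most four classes, with no two bonds of a class sharing a site. We add one class at a time. Let $F$ be the bonds already present and $M$ the next class. Let $\psi_F=\prod_{e\in F}b_e\prod_xp_x$, which belongs to a space $\mathcal H_F$ with fewer atoms per site.

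We embed $\mathcal H_F$ in the physical space by multiplying each normalized monomial by $\prod_{x\to y\notin F}u_xv_y$ and renormalizing. This is a product of on-site isometries, and it preserves $S^z$. It maps $\psi_\emptyset$ to $\ket\circ$, up to normalization. A local operator on $\mathcal H_F$ extends to the physical space, with the same support, by setting it to zero on the unused states of its sites.

For $e=xy\in M$, regard $b_e$ as the map that adds one atom to each of the two sites. The two-site operator $G_e=b_e^\dagger b_e$ obeys
\begin{equation}
\bra\phi G_e\ket\phi=\int(1-\Om_x\!\cdot\Om_y)\,|\phi|^2 .
\end{equation}
It is positive definite and rotationally invariant. Only finitely many such matrices occur, so $G_e$ and $G_e^{-1}$ are uniformly bounded. For $0\le s\le1$, define
\begin{equation}
T_e=(1-s+sG_e)^{1/2},\qquad T=\prod_{e\in M}T_e ,
\end{equation}
and let $\psi(s)$ be $T\psi_F$, normalized.

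At $s=1$, the disjoint isometries $b_eG_e^{-1/2}$ take $\psi(1)$ to the normalized $\psi_{F\cup M}$. After embedding, each conserves $S^z_x+S^z_y$. It therefore extends to a two-site unitary with the same conservation law, generated in unit time by a conserving Hamiltonian of norm at most $\pi$.

It remains to generate the path. With the bounded Hermitian operators $O_e=(\partial_sT_e)T_e^{-1}$,
\begin{equation}\label{flow}
\partial_s\psi(s)=\sum_{e\in M}\big(O_e-\langle O_e\rangle_{\psi(s)}\big)\psi(s).
\end{equation}
Fix $e=xy$. Let $\Lambda_r$ consist of the sites within distance $r$ of $e$, together with their partners in $M$. Let $\Pi_r$ project onto the states $T\phi$, where $\phi\in\mathcal H_F$ is divisible by all factors of $\psi_F$ inside $\Lambda_r$.

Each factor of $T$ is invertible and acts wholly inside or wholly outside $\Lambda_r$. Hence $\Pi_r$ acts only on $\Lambda_r$. These projectors commute with $S^z$, are continuous in $s$, and decrease with $r$. They equal $\ket{\psi(s)}\bra{\psi(s)}$ once $\Lambda_r$ is the whole lattice.

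Since the bonds of $M$ are disjoint and $T_eO_eT_e=(G_e-1)/2$,
\begin{align}
\|T\phi\|^2&=\int(1-s\,\Om_x\!\cdot\Om_y)\,\varrho,\\
\bra{T\phi}O_e\ket{T\phi}&=-\tfrac12\int\Om_x\!\cdot\Om_y\;\varrho ,
\end{align}
where $\varrho=|\phi|^2\prod_{x'y'\in M\setminus e}(1-s\,\Om_{x'}\!\cdot\Om_{y'})$.

For $r\ge1$, condition $\varrho$ on the spins at distance $r$ or more from $e$. This gives a classical model with couplings $1$ on $F$ and $s$ on $M\setminus e$, in which $x$ and $y$ are light. The normalized expectation of $O_e$ is a weighted average of $-g/[2(1-sg)]$, where $g$ is the conditional mean of $\Om_x\cdot\Om_y$. By Lemma~2, $|g|\le1/2$, and $g$ varies by at most $q^{r-1}$. Therefore
\begin{equation}\label{pathltqo}
\big\|\Pi_r\big(O_e-\langle O_e\rangle_{\psi(s)}\big)\Pi_r\big\|\le2q^{r-1}.
\end{equation}

Set $\Pi_{-1}=1$ and, for $r\ge0$, define
\begin{equation}
A_{e,r}=(\Pi_{r-1}-\Pi_r)\,O_e\,\Pi_r .
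\end{equation}
Subtracting a constant from $O_e$ leaves $A_{e,r}$ unchanged. Equation~(\ref{pathltqo}), applied to $\Pi_{r-1}$, thus gives $\|A_{e,r}\|\le Cq^r$. The cases $r=0,1$ follow from the boundedness of $O_e$.

Every $\Pi_r$ fixes $\psi(s)$, so $A_{e,r}^\dagger\psi(s)=0$. The sum over $r$ telescopes,
\begin{equation}
\sum_rA_{e,r}\,\psi(s)=\big(O_e-\langle O_e\rangle_{\psi(s)}\big)\psi(s).
\end{equation}
Equation~(\ref{flow}) is therefore the Schr\"odinger equation for the Hamiltonian $\sum_{e,r}i(A_{e,r}-A_{e,r}^\dagger)$.

Each term commutes with $S^z$, acts within distance $r+1$ of $e$, and has norm at most $Cq^r$. Since neighborhoods grow only polynomially, Eq.~(\ref{decay}) follows. Running the path and then the layer of two-site unitaries, for each class in turn, produces $U$ in a total time of at most $8$.

\end{document}
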